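\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\intv}[2]{[\![#1,#2]\!]}
\newenvironment{prooft}[1]{\vskip 2mm\noindent{\it Proof of #1.}}
{\hfill$\square$\vskip 2mm}

\title{The Directed IDLA forest by conservation of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chenavier, Coupier and Rousselle constructed a random forest spanning $\Z^2$
by running Internal Diffusion Limited Aggregation (IDLA) from all the sites of
the vertical axis. We give a short, self-contained proof of their theorem: the
finite-volume forests stabilize almost surely on every horizontal strip, and
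the resulting forest is spanning, rooted on the axis, symmetric, stationary
and mixing. Stabilization is obtained by comparing two expectations. The same
comparison gives stabilization in every dimension.
\end{abstract}

\section{Introduction}

Internal Diffusion Limited Aggregation (IDLA) goes back to Meakin and Deutch
\cite{MD86} and to Diaconis and Fulton \cite{DF91}. Random walks, called
\emph{particles}, are released one after the other, and each of them occupies
the first vacant site that it visits. With a single source in $\Z^d$, the set
of occupied sites, or \emph{aggregate}, is asymptotically a ball \cite{LBG92},
and its fluctuations are at most logarithmic \cite{AG13,JLS12}. Growth from an
infinite line has been studied for oriented walks in \cite{BKP14} and for
External DLA in \cite{PYZ20}.

In \cite{CCR23}, Chenavier, Coupier and Rousselle put a source at each site of
the axis $I(\infty)=\{0\}\times\Z$ and let the sources emit particles according
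to independent Poisson clocks. Keeping only the sources at distance at most $M$
from the origin, and recording the last edge crossed by each particle emitted
up to time $n$, one gets a finite forest $\FF_n[M]$. Their main result
\cite[Proposition~7.2 and Theorem~7.4]{CCR23} is the following. As
$M\to\infty$, the forest $\FF_n[M]$ a.s.\ becomes constant on each horizontal
strip, which defines a limit $\FF_n$. The \emph{directed IDLA forest}
$\FF_\infty=\bigcup_n\FF_n$ spans $\Z^2$ and consists of infinitely many trees
rooted on $I(\infty)$. Finally, the laws of $\FF_n$ and $\FF_\infty$ are
invariant under the lattice isometries preserving $I(\infty)$, and mixing under
vertical translations. We prove all these statements anew
(Proposition~\ref{prop:stab} and Theorem~\ref{th:main}).

The obstacle is that the forests, unlike the aggregates, are not monotone in
$M$. A remote particle may take the place of a second one, which then takes the
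place of a third one, and such a \emph{chain of changes} may modify an edge
near the origin. We know of two proofs, and both proceed by confining these
chains. In \cite{CCR23}, the infinite aggregate is shown to avoid infinitely
many horizontal lines. This rests on the Abelian property, on crossing
estimates for annuli and on a negative drift argument, while the spanning
property is deduced from a shape theorem. In \cite{CCPR25}, Chenavier, Coupier,
Penner and Rousselle treat every dimension $d\geq2$. They compare the chains
with the clusters of a dependent Boolean model, which they show to be
subcritical by a multiscale analysis.

Our proof makes no attempt to control chains of changes. It uses the fact that
the number of steps performed by a given particle is non-decreasing in $M$.
Counting particles shows that the limiting aggregate at time $n$ has, on
average, \emph{at most} $n$ sites per horizontal line. In particular some site
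is vacant, so by recurrence the number of steps of each particle stays bounded,
and its trajectory is eventually independent of $M$. By mass transport, the
endpoints of these final trajectories account for \emph{exactly} $n$ sites per
line on average. They therefore exhaust the aggregate, and stabilization
follows. The limit is an equivariant function of the clocks and the walks,
which gives invariance and mixing. Besides elementary probability, the proof
relies only on the recurrence of the simple random walk on $\Z^2$.

Several ingredients are borrowed, although we prove everything that we use. The
monotonicity of the aggregates, and the idea of computing their mean size per
line by mass transport (see \cite{BLPS99} for this principle), are in
\cite[Lemma~2.1 and Proposition~2.3]{CCR23}. Our deduction of
Proposition~\ref{prop:stab} follows that of \cite[Theorem~2.4]{CCR23}, which
concerns aggregates grown one source after the other. In that setting each site
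is created by a definite particle by construction, and it is observed in
\cite{CCR23} that the argument does not apply to Poisson clocks.
Proposition~\ref{prop:bij} below supplies the missing step. Matching the
density of particles with that of sites is a familiar device elsewhere, notably
for stable allocations \cite{HHP06} and for particle fixation and mass
conservation in activated random walks \cite{AGG10}, \cite[Section~10]{R20}.
The shape theorems, the quantitative stabilization of the aggregates and the
existence of empty lines, established along the way in \cite{CCR23}, are
neither used nor reproved here.

Section~\ref{sec:def} introduces the model and bounds the size of the infinite
aggregate. Section~\ref{sec:mass} matches its sites with the particles. In
Section~\ref{sec:forest} we build the forest, prove the main theorem and
discuss higher dimensions.

\section{The finite systems and the aggregate $A_n[\infty]$}\label{sec:def}

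Throughout, $n\geq1$ is an integer and $\intv{a}{b}=[a,b]\cap\Z$. We write
$L_i=\Z\times\{i\}$ for the horizontal line at \emph{level} $i$ and
$\Z_K=\Z\times\intv{-K}{K}$ for the horizontal strips.

\subsection{Clocks, walks and finite forests}

A \emph{particle} is a pair $p=(i,j)$, where $i\in\Z$ is its level and
$j\geq1$. It carries a starting time $t_p$ and a simple random walk
$(S_p(k))_{k\geq0}$ on $\Z^2$ with $S_p(0)=(0,i)$. For each $i$, the times
$t_{(i,1)}<t_{(i,2)}<\cdots$ are the points of a Poisson process with intensity
$1$ on $(0,\infty)$. All these processes and walks are independent, and
$\omega$ denotes their collection. We work on the almost sure event where the
starting times are distinct, each level has finitely many of them in any
bounded interval, and each walk visits every site of $\Z^2$.

Let $\Lambda\subset\Z$ be finite. We treat the particles with level in
$\Lambda$ in the order of their starting times. Particle $p$ performs
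\[
\ell_p[\Lambda]=\min\{k\geq0:\ S_p(k)\notin A_{t_p-}[\Lambda]\}
\]
steps and settles at $z_p[\Lambda]=S_p(\ell_p[\Lambda])$. Here
$A_{t-}[\Lambda]$ (resp.\ $A_t[\Lambda]$) is the set of sites $z_q[\Lambda]$,
over the particles $q$ with level in $\Lambda$ and $t_q<t$ (resp.\
$t_q\leq t$). Distinct particles settle at distinct sites, so that
\begin{equation}\label{eq:count}
\EE\big[\#A_n[\Lambda]\big]=n\,\#\Lambda .
\end{equation}
The forest $\FF_n[\Lambda]$ has vertex set $A_n[\Lambda]$. Each of the
particles above with $t_p\leq n$ and $\ell_p[\Lambda]\geq1$ contributes the
directed edge from $S_p(\ell_p[\Lambda]-1)$ to $z_p[\Lambda]$. When
$\Lambda=\intv{-M}{M}$ we write $A_n[M]$ and $\FF_n[M]$; these are the objects
denoted by $A_n^\dag[M]$ and $\FF_n^\dag[M]$ in \cite{CCR23}. Graphs are
identified with the indicator functions of their vertices and directed edges,
and are equipped with the product $\sigma$-algebra.

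\subsection{Monotonicity and symmetries}

Adding sources enlarges the aggregate and lengthens the trajectories.

\begin{lemma}\label{lem:mono}
Let $\Lambda\subset\Lambda'$ be finite. Then $A_t[\Lambda]\subset A_t[\Lambda']$
for all $t\geq0$, and $\ell_p[\Lambda]\leq\ell_p[\Lambda']$ for every particle
$p$ with level in $\Lambda$.
\end{lemma}

\begin{prooft}{Lemma~\ref{lem:mono}}
We use induction along the starting times of the particles $p$ with level in
$\Lambda'$. Assume that $A_{t_p-}[\Lambda]\subset A_{t_p-}[\Lambda']$. If the
level of $p$ is not in $\Lambda$, only the larger aggregate grows at time
$t_p$. Otherwise $\ell_p[\Lambda]\leq\ell_p[\Lambda']$, since $S_p$ leaves the
smaller set no later than the larger one. The sites $S_p(k)$,
$k\leq\ell_p[\Lambda']$, all belong to $A_{t_p}[\Lambda']$, and $z_p[\Lambda]$
is one of them. In both cases $A_{t_p}[\Lambda]\subset A_{t_p}[\Lambda']$.
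\end{prooft}

We now set
\[
A_n[\infty]=\bigcup_{\Lambda}A_n[\Lambda]
\qquad\text{and}\qquad
\ell_p=\sup_{\Lambda}\ell_p[\Lambda]\in\{0,1,\dots,\infty\},
\]
where $\Lambda$ ranges over all finite subsets of $\Z$ (containing the level of
$p$, in the second formula). By Lemma~\ref{lem:mono}, $A_n[\infty]$ is also the
increasing union of the $A_n[M]$'s.

These definitions single out no level. More precisely, let $G$ be the group of
maps $g(x,y)=(\pm x,\pm y+k)$, with $k\in\Z$ and arbitrary signs. It contains
the vertical translations $\theta_k(x,y)=(x,y+k)$, the reflection in the
vertical axis and the reflections in the lines $y=k/2$. Each $g\in G$ permutes
the sites of $I(\infty)$, hence the levels and the particles. Let $g\omega$ be
the input in which particle $gp$ has starting time $t_p$ and walk $g\circ S_p$.
Then $g\omega$ has the same law as $\omega$, and the finite system built from
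$(g\omega,g\Lambda)$ is the image under $g$ of the one built from
$(\omega,\Lambda)$. As $g$ permutes the finite sets of levels, we get
\begin{equation}\label{eq:equiv}
A_n[\infty](g\omega)=g\big(A_n[\infty](\omega)\big)
\qquad\text{and}\qquad
\ell_{gp}(g\omega)=\ell_p(\omega).
\end{equation}

\subsection{An upper bound for the mean size per level}

The next lemma is the only estimate that we need.

\begin{lemma}\label{lem:width}
For all $n$ and $i$, we have $\EE\big[\#(A_n[\infty]\cap L_i)\big]\leq n$. In
particular, a.s.\ $A_n[\infty]\cap\Z_K$ is finite for all $n$ and $K$.
\end{lemma}

\begin{prooft}{Lemma~\ref{lem:width}}
Let $a_M=\EE[\#(A_n[M]\cap L_0)]$. For $|i|\leq N$, a translation followed by
Lemma~\ref{lem:mono} gives
\[
a_M=\EE\Big[\#\big(A_n\big[\,\intv{i-M}{i+M}\,\big]\cap L_i\big)\Big]
\leq\EE\big[\#(A_n[M+N]\cap L_i)\big].
\]
Summing over $|i|\leq N$ and using \eqref{eq:count}, we obtain
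$(2N+1)a_M\leq n(2N+2M+1)$. Letting $N\to\infty$ yields $a_M\leq n$. The case
$i=0$ follows by monotone convergence as $M\to\infty$, and the general case by
\eqref{eq:equiv}.
\end{prooft}

\section{No mass comes from infinity}\label{sec:mass}

A priori, a site of $A_n[\infty]$ could be occupied in $A_n[M]$ by a particle
which keeps changing as $M$ grows. To exclude this, we first look at the system
from the point of view of the particles.

\begin{lemma}\label{lem:settle}
A.s., $\ell_p<\infty$ for every particle $p$.
\end{lemma}

\begin{prooft}{Lemma~\ref{lem:settle}}
Take $n\geq t_p$. By Lemma~\ref{lem:width}, some site $z$ does not belong to
$A_n[\infty]$. The walk $S_p$ visits $z$, say at step $k$. For every $\Lambda$
containing the level of $p$ we have $z\notin A_{t_p-}[\Lambda]$, hence
$\ell_p[\Lambda]\leq k$.
\end{prooft}

We call $z_p=S_p(\ell_p)$ the \emph{final position} of $p$. A finite supremum
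of integers is attained, so by Lemma~\ref{lem:mono} there is a finite set
$\Lambda_p$, containing the level of $p$, such that
\begin{equation}\label{eq:frozen}
\ell_p[\Lambda]=\ell_p\quad\text{and}\quad z_p[\Lambda]=z_p
\qquad\text{for every finite }\Lambda\supset\Lambda_p .
\end{equation}
The key step of the paper is that the final positions fill the aggregate.

\begin{proposition}\label{prop:bij}
A.s., for every $n$, the map $p\mapsto z_p$ is a bijection from
$\{p:\,t_p\leq n\}$ onto $A_n[\infty]$.
\end{proposition}

\begin{prooft}{Proposition~\ref{prop:bij}}
If $p\neq q$, then \eqref{eq:frozen} with $\Lambda=\Lambda_p\cup\Lambda_q$
shows that $z_p\neq z_q$. It also follows from \eqref{eq:frozen} that
$V_n=\{z_p:\,t_p\leq n\}$ is a subset of $A_n[\infty]$.

Let $Q(i,i')$ be the number of particles $p$ with level $i$ such that
$t_p\leq n$ and $z_p\in L_{i'}$. By \eqref{eq:equiv}, $Q(i,0)$ and $Q(0,-i)$
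have the same law. Therefore
\[
\EE\big[\#(V_n\cap L_0)\big]
=\sum_{i\in\Z}\EE[Q(i,0)]
=\sum_{i\in\Z}\EE[Q(0,-i)]
=\EE\big[\#\{j:\,t_{(0,j)}\leq n\}\big]=n .
\]
The first equality uses injectivity, and the third one holds because every
particle has a final position. Subtracting this from the bound of
Lemma~\ref{lem:width}, we find
\[
\EE\big[\#\big((A_n[\infty]\setminus V_n)\cap L_0\big)\big]\leq n-n=0 .
\]
By \eqref{eq:equiv} the same holds on each line $L_i$. Hence $V_n=A_n[\infty]$
a.s.
\end{prooft}

Consequently, the IDLA rule remains valid in infinite volume.

\begin{corollary}\label{cor:rule}
A.s., for every particle $p$ and every $0\leq k<\ell_p$, there is a particle
$q$ such that $S_p(k)=z_q$ and $t_q<t_p$.
\end{corollary}

\begin{prooft}{Corollary~\ref{cor:rule}}
By \eqref{eq:frozen}, $S_p(k)\in A_{t_p-}[\Lambda]$ for every finite
$\Lambda\supset\Lambda_p$. Proposition~\ref{prop:bij}, with $n\geq t_p$,
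provides $q$ such that $S_p(k)=z_q$. Taking $\Lambda=\Lambda_p\cup\Lambda_q$,
we get $z_q[\Lambda]\in A_{t_p-}[\Lambda]$, which means that $t_q<t_p$.
\end{prooft}

\section{Construction and properties of the forest}\label{sec:forest}

Let $\FF_n$ be the directed graph whose vertices are the $z_p$ with
$t_p\leq n$, and whose edges are the pairs $(S_p(\ell_p-1),z_p)$ with
$t_p\leq n$ and $\ell_p\geq1$. Its vertex set $V(\FF_n)$ equals $A_n[\infty]$
by Proposition~\ref{prop:bij}. The graphs $\FF_n$ increase with $n$, and we let
$\FF_\infty$ be their union. By \eqref{eq:equiv}, a.s.,
\begin{equation}\label{eq:equivF}
\FF_n(g\omega)=g\big(\FF_n(\omega)\big)\quad\text{and}\quad
\FF_\infty(g\omega)=g\big(\FF_\infty(\omega)\big)
\qquad\text{for all }g\in G .
\end{equation}

\subsection{Stabilization on strips}

The next result contains \cite[Proposition~7.2]{CCR23}. It also shows that
$\FF_n$ and $\FF_\infty$ a.s.\ coincide with the forests defined there.

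\begin{proposition}\label{prop:stab}
A.s., for all $n,K\geq1$, there exists $M_0$ such that
\[
\FF_n[M]\cap\Z_K=\FF_n\cap\Z_K\qquad\text{for all }M\geq M_0 .
\]
\end{proposition}

\begin{prooft}{Proposition~\ref{prop:stab}}
By Lemma~\ref{lem:width} and Proposition~\ref{prop:bij}, we have
$A_n[\infty]\cap\Z_{K+1}=\{z_p:\,p\in P\}$ for a finite set $P$ of particles
with starting times at most $n$. Choose $M_0$ so that $\intv{-M_0}{M_0}$
contains $\Lambda_p$ for all $p\in P$, and let $M\geq M_0$. By
\eqref{eq:frozen}, each $p\in P$ contributes the same vertex $z_p$, and the
same edge leading to $z_p$ (if any), to $\FF_n[M]$ and to $\FF_n$. Neither
graph has another vertex in $\Z_{K+1}$, because $A_n[M]\subset A_n[\infty]$.
Neither has another edge leading to $z_p$, because distinct particles settle at
distinct sites. This proves the claim, since an edge which meets $\Z_K$ leads
to a vertex of $\Z_{K+1}$.
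\end{prooft}

\subsection{Every branch starts from the axis}

We call $t_p$ the \emph{birth time} of the vertex $z_p$. If $\ell_p=0$, then
$z_p$ lies on $I(\infty)$, has no incoming edge, and is called a \emph{root}.
Otherwise $z_p$ has exactly one incoming edge, issued from its \emph{parent}
$S_p(\ell_p-1)$. By Corollary~\ref{cor:rule}, the parent is a vertex with a
strictly smaller birth time. Thus the successive ancestors of a vertex of
$\FF_n$ are distinct vertices of $\FF_n$. We must still check that they end at
a root, as this property need not pass to local limits.

\begin{lemma}\label{lem:root}
A.s., every vertex of $\FF_\infty$ has finitely many ancestors.
\end{lemma}

\begin{prooft}{Lemma~\ref{lem:root}}
Fix $n$, and let $U$ be the set of vertices of $\FF_n$ which have ancestors at
arbitrarily high levels. Let $m_i$ be the smallest birth time in the finite set
$U\cap L_i$, with $m_i=n+1$ if this set is empty.

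Suppose that $m_0\leq n$, and let $z\in U\cap L_0$ be born at time $m_0$.
Starting from $z$, its ancestors form a nearest-neighbor path reaching
arbitrarily high levels, so one of them lies on $L_1$. This ancestor belongs to
$U$ and was born strictly before $z$. Hence $m_1\leq m_0$ in all cases, with
strict inequality when $U\cap L_0\neq\emptyset$. But $m_0$ and $m_1$ are
bounded and have the same law by \eqref{eq:equiv}, so $\EE[m_0-m_1]=0$. It
follows that $U\cap L_0=\emptyset$ a.s., and by translation that $U=\emptyset$
a.s.

By reflection, a.s.\ no vertex of $\FF_n$ has ancestors at arbitrarily low
levels either. The ancestors of a vertex of $\FF_n$ thus lie in
$A_n[\infty]\cap\Z_K$ for some $K$, and this set is finite by
Lemma~\ref{lem:width}.
\end{prooft}

\subsection{The main theorem}

We can now prove \cite[Theorem~7.4]{CCR23}.

\begin{theorem}\label{th:main}
Let $\FF$ denote either $\FF_\infty$ or one of the $\FF_n$'s.
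\begin{enumerate}[(i)]
\item A.s.\ $V(\FF_\infty)=\Z^2$, and the edges of $\FF_\infty$ are directed
nearest-neighbor edges.
\item A.s.\ $\FF$ is a disjoint union of countably infinitely many directed
trees, each rooted at a site of $I(\infty)$.
\item For every $k\in\Z$, $\theta_k\FF$ has the same law as $\FF$.
\item For all measurable sets of graphs $\mathcal A$ and $\mathcal B$,
\[
\lim_{|k|\to\infty}\PP(\FF\in\mathcal A,\ \theta_k\FF\in\mathcal B)
=\PP(\FF\in\mathcal A)\,\PP(\FF\in\mathcal B).
\]
\item The law of $\FF$ is invariant under the reflections in the vertical axis
and in the lines $y=k/2$, $k\in\Z$.
\end{enumerate}
\end{theorem}

\begin{prooft}{Theorem~\ref{th:main}}
Items (iii) and (v) follow from \eqref{eq:equivF}, since $g\omega$ and $\omega$
have the same law.

For (iv), write $\omega=(\omega_i)_{i\in\Z}$, where $\omega_i$ records the
starting times and the increments of the walks at level $i$. The $\omega_i$'s
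are i.i.d., and $\theta_k$ acts on them as a shift. Let
$E=\{\omega:\FF(\omega)\in\mathcal A\}$ and
$E'=\{\omega:\FF(\omega)\in\mathcal B\}$. By \eqref{eq:equivF}, we have to show
that $\PP(\omega\in E,\ \theta_k\omega\in E')$ tends to $\PP(E)\PP(E')$. If $E$
and $E'$ depend on finitely many $\omega_i$'s, these two quantities are equal
for $|k|$ large. The general case follows, because any event differs from such
an event by a set of arbitrarily small probability.

For (i), the statement on edges holds by definition. Fix $z\in\Z^2$ and a
nearest-neighbor path $\gamma=(\gamma_0,\dots,\gamma_r)$ from the origin to
$z$. Each walk from level $0$ begins with $\gamma$ with probability $4^{-r}$,
independently of the others, so a.s.\ infinitely many of them do. The
corresponding particles have distinct final positions, so one of them, say $p$,
satisfies $z_p\notin\gamma$. Then $\ell_p>r$, and $z=S_p(r)$ is a vertex of
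$\FF_\infty$ by Corollary~\ref{cor:rule}.

It remains to prove (ii). Every edge joins a vertex to its parent, and by
Lemma~\ref{lem:root} following parents from any vertex leads to a root. So
$\FF$ is a disjoint union of directed trees, one for each root. The set
$R\subset\Z$ of the levels of the roots is a.s.\ nonempty, because $\FF$ is. By
(iii), the disjoint events $\{\sup R=k\}$, $k\in\Z$, have the same probability,
which must be $0$. Hence $R$ is a.s.\ infinite.
\end{prooft}

\subsection{Higher dimensions}

This last part is not needed for Theorem~\ref{th:main}. Consider the same model
in $\Z\times\Z^{d-1}$, $d\geq3$, with levels $i\in\Z^{d-1}$, sources $(0,i)$
and lines $L_i=\Z\times\{i\}$, the intervals of levels being replaced by cubes.
The walks no longer visit every site, but they a.s.\ leave every finite set, so
the finite systems are well defined. We recover
\cite[Theorems~1.1 and~1.2]{CCPR25}.

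\begin{proposition}\label{prop:d}
For every $d\geq3$, Proposition~\ref{prop:stab} and Items (i), (iii) and (iv)
of Theorem~\ref{th:main} hold in $\Z^d$, with translations indexed by
$k\in\Z^{d-1}$.
\end{proposition}

\begin{prooft}{Proposition~\ref{prop:d}}
In Lemma~\ref{lem:width}, the inequality becomes
$(2N+1)^{d-1}a_M\leq n(2N+2M+1)^{d-1}$, with the same conclusion. In Item (i),
$4^{-r}$ becomes $(2d)^{-r}$. The only other step depending on the dimension is
Lemma~\ref{lem:settle}, which we now prove without recurrence.

Fix $p$ and let $B=\bigcup_\Lambda A_{t_p-}[\Lambda]$. The pair $(t_p,B)$ is
determined by the starting times and the walks other than $S_p$, so it is
independent of $S_p$. Moreover $\ell_p>k$ implies $S_p(k)\in B$, and
$t_p\leq n$ implies $B\subset A_n[\infty]$. Let $X_k$ be the first coordinate
of $S_p(k)$. By \eqref{eq:equiv} and Lemma~\ref{lem:width},
\begin{align*}
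\PP(t_p\leq n,\ \ell_p>k)
&\leq\sum_{z\in\Z^d}\PP(S_p(k)=z)\,\PP(z\in A_n[\infty])\\
&=\sum_{x\in\Z}\PP(X_k=x)\,\PP\big((x,0)\in A_n[\infty]\big)
\;\leq\; n\max_{x\in\Z}\PP(X_k=x).
\end{align*}
Since $(X_k)$ is a lazy simple random walk on $\Z$, the right-hand side tends
to $0$ as $k\to\infty$, for instance by the central limit theorem. As $n$ is
arbitrary, $\ell_p<\infty$ a.s.
\end{prooft}

The proof of Lemma~\ref{lem:root} uses that each line $L_i$ separates the
plane, and we make no claim about Item (ii) when $d\geq3$. It would be
interesting to find an equally short argument for it in that case.

\begin{thebibliography}{99}

\bibitem{AGG10}
\textsc{G.~Amir and O.~Gurel-Gurevich} (2010).
\textit{On fixation of activated random walks.}
Electron. Commun. Probab., \textbf{15}:119--123.

\bibitem{AG13}
\textsc{A.~Asselah and A.~Gaudilli\`ere} (2013).
\textit{Sublogarithmic fluctuations for internal DLA.}
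Ann. Probab., \textbf{41(3A)}:1160--1179.

\bibitem{BLPS99}
\textsc{I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm} (1999).
\textit{Group-invariant percolation on graphs.}
Geom. Funct. Anal., \textbf{9(1)}:29--66.

\bibitem{BKP14}
\textsc{N.~Berger, J.~J.~Kagan and E.~B.~Procaccia} (2014).
\textit{Stretched IDLA.}
ALEA Lat. Am. J. Probab. Math. Stat., \textbf{11}:471--481.

\bibitem{CCPR25}
\textsc{N.~Chenavier, D.~Coupier, K.~Penner and A.~Rousselle} (2025).
\textit{Construction of ergodic IDLA forests in $\Z^d$.}
arXiv:2506.10476.

\bibitem{CCR23}
\textsc{N.~Chenavier, D.~Coupier and A.~Rousselle} (2023).
\textit{The bi-dimensional Directed IDLA forest.}
Ann. Appl. Probab., \textbf{33(3)}:2247--2290.
Statements are numbered as in arXiv:2009.12090.

\bibitem{DF91}
\textsc{P.~Diaconis and W.~Fulton} (1991).
\textit{A growth model, a game, an algebra, Lagrange inversion, and
characteristic classes.}
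Rend. Sem. Mat. Univ. Politec. Torino, \textbf{49(1)}:95--119.

\bibitem{HHP06}
\textsc{C.~Hoffman, A.~E.~Holroyd and Y.~Peres} (2006).
\textit{A stable marriage of Poisson and Lebesgue.}
Ann. Probab., \textbf{34(4)}:1241--1272.

\bibitem{JLS12}
\textsc{D.~Jerison, L.~Levine and S.~Sheffield} (2012).
\textit{Logarithmic fluctuations for internal DLA.}
J. Amer. Math. Soc., \textbf{25(1)}:271--301.

\bibitem{LBG92}
\textsc{G.~F.~Lawler, M.~Bramson and D.~Griffeath} (1992).
\textit{Internal diffusion limited aggregation.}
Ann. Probab., \textbf{20(4)}:2117--2140.

\bibitem{MD86}
\textsc{P.~Meakin and J.~M.~Deutch} (1986).
\textit{The formation of surfaces by diffusion limited annihilation.}
J. Chem. Phys., \textbf{85(4)}:2320--2325.

\bibitem{PYZ20}
\textsc{E.~B.~Procaccia, J.~Ye and Y.~Zhang} (2020).
\textit{Stationary DLA is well defined.}
J. Stat. Phys., \textbf{181(4)}:1089--1111.

\bibitem{R20}
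\textsc{L.~T.~Rolla} (2020).
\textit{Activated random walks on $\Z^d$.}
Probab. Surv., \textbf{17}:478--544.

\end{thebibliography}
\end{document}
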